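# Ground state energy of the one-dimensional Coulomb gas to all orders at high and low density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state energy of the single-component, strictly one-dimensional Coulomb gas is studied analytically. We prove that, after subtraction of the classical lattice energy, the energy per particle has a thermodynamic limit at every density, approached at a power-law rate. This limit has asymptotic expansions to all orders, in powers of $r_s$ at high density and of $r_s^{-1/2}$ at low density. No logarithm of $r_s$ occurs at any order, and each coefficient is the limit of the corresponding perturbative coefficient of a finite ring. The remainders obey factorial bounds, so that optimal truncation gives the exact energy up to a stretched-exponentially small error. The results hold for both Bose and Fermi statistics.

---

Semiconductor wires and carbon nanotubes confine electrons so tightly that only their motion along one axis survives. The simplest model of such a system, charges on a line with the bare $1/|z|$ repulsion, has no known exact solution, and its long range places it outside the ordinary Luttinger liquid class [1]. Astrakharchik and Girardeau [2] applied the Bose-Fermi mapping [3] to this model and computed its energy by diffusion Monte Carlo. They found a crossover between the ideal Fermi gas and a Wigner crystal. Further simulations are reported in Ref. [4].

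Analytically, only the first few terms of perturbation theory are known. At high density Loos and Gill obtained the second order [5,6] and Loos the third [7]. They met none of the logarithms found in two and three dimensions, and Ref. [6] remarks that every term seems to be finite. At low density the Madelung and zero-point terms are known [5,8]. These calculations carry no error bounds, and in a gapless system the expansion need not commute with the thermodynamic limit. Rigorous results exist for one-dimensional fermions with weak short-range forces [9] and for classical anharmonic crystals [10]. They do not cover a potential that is nonintegrable both at contact and at infinity.

In this paper we prove both expansions to all orders, with remainder bounds. In particular, we prove the finiteness suggested in Ref. [6].

Take an odd number $N$ of bosons or spinless fermions on a ring, at density $\rho$. In units $\hbar=m=\rho=1$ the ring has length $N$, and

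$$H=T+\lambda\sum_{i<j}v(z_i-z_j),\qquad T=-\frac12\sum_i\partial_{z_i}^2 . \tag{1}$$

Here $\lambda=1/(\rho a_0)=2r_s$, with $r_s$ in Bohr radii. For $0<z<N$, the periodic potential is either the nearest-image form $v(z)=1/\min(z,N-z)$ of Ref. [2] or the chord form $v(z)=(\pi/N)/\sin(\pi z/N)$ of Ref. [5]. Let $E_N$ be the ground state energy, and put

$$\varepsilon_N(\lambda)=E_N/N-\lambda c_N,\qquad c_N=\sum_{1\le\ell<N/2}v(\ell)=\ln N+O(1).$$

Throughout, $C$ and $c$ denote positive constants independent of $N$, of $\lambda$ and of the order of expansion.

Our first result is that there is a function $\varepsilon$, the same for both potentials, such that

$$|\varepsilon_N(\lambda)-\varepsilon(\lambda)|\le C(1+\lambda)^2N^{-1/3}\qquad(\lambda\ge0). \tag{2}$$

The main result is that there are numbers $a_n$ and $b_n$ such that, for every $M\ge1$,

$$\Big|\varepsilon(\lambda)-\sum_{n<M}a_n\lambda^n\Big|\le C^{M+1}(M!)^2\lambda^M\qquad(0<\lambda\le1), \tag{3}$$

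$$\Big|\varepsilon(\lambda)-\sum_{n<M}b_n\lambda^{(1-n)/2}\Big|\le C^{M+1}(M!)^{16}\lambda^{(1-M)/2}\qquad(\lambda\ge1). \tag{4}$$

The $n$th Rayleigh-Schrödinger coefficient of $\varepsilon_N$ converges to $a_n$ for every $n$. The $b_n$ are likewise limits of the coefficients of anharmonic phonon perturbation theory. Choosing $M$ optimally leaves an error $O(e^{-c\lambda^{-1/2}})$ in (3) and $O(e^{-c\lambda^{1/32}})$ in (4).

The proof combines two facts. By (2), a finite ring approximates the infinite system to a power of $1/N$. Perturbation theory on that ring, on the other hand, works for couplings as large as a power of $1/\ln N$.

We begin with (2). By the mapping we may work in the sector $z_1<\dots<z_N<z_1+N$, with Dirichlet conditions and with the centre of mass removed. The ground state there is unique and positive, hence invariant under cyclic relabelling. For odd $N$ it extends to the ground state for either statistics.

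Set $z_{i+N}=z_i+N$, $X_{i\ell}=z_{i+\ell}-z_i$ and $g_i=X_{i1}$. Since $\sum_iX_{i\ell}=\ell N$, the chain with interactions of range $R<N/2$ can be written in two ways:

$$H^R=T+\lambda\sum_i\sum_{\ell\le R}\Big(\frac1{X_{i\ell}}-\frac1\ell\Big)=T+\lambda\sum_i\sum_{\ell\le R}\Phi_\ell(X_{i\ell}),\qquad \Phi_\ell(X)=\frac{(X-\ell)^2}{\ell^2X}. \tag{5}$$

Let $N\varepsilon_N^R$ be its ground state energy, and let $\langle\cdot\rangle$ denote its ground state average.

For both potentials $\bar v(X)=v(X)-1/X$ is convex on $(0,N)$. For $\ell<N/2$, the remainder $B_\ell(X)=\bar v(X)-\bar v(\ell)-\bar v'(\ell)(X-\ell)$ satisfies

$$0\le B_\ell(X)\le\frac{C|X-\ell|}{N(N-X)} .$$

Indeed, in the first case $\bar v=[1/(N-X)-1/X]_+$. In the second, $\bar v$ differs from $1/(N-X)$ by a function with second derivative $O(N^{-3})$. The linear terms cancel in the sum over $i$, so

$$H-\lambda Nc_N-H^R=\lambda\sum_i\Big[\sum_{R<\ell<N/2}\Phi_\ell(X_{i\ell})+\sum_{\ell<N/2}B_\ell(X_{i\ell})\Big]\ge0 . \tag{6}$$

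To estimate the right side we use three results of Prékopa and of Brascamp and Lieb [11]. Marginals of log-concave densities are log-concave. So is the ground state in a convex potential on a convex domain. Finally, for a density $e^{-S}$ with $S$ strictly convex, $\mathrm{Var}\,F$ is at most the mean of $\nabla F\cdot(S'')^{-1}\nabla F$. We also use the standard facts that a log-concave variable has comparable moments and exponential tails [12]. In particular, $\langle g_i\rangle=1$ implies $\langle g_i^3\rangle\le C$.

Apply the variance inequality to the time integral of $X_{i\ell}$ in the Trotter discretization of $e^{-\tau H^R}$. The action is convex, and each gap $g$ contributes at least $2\lambda/g^3$ per unit time to its Hessian. Put $\delta X=X_{i\ell}-\ell$ and $m_s=\langle\delta X\,(H^R-N\varepsilon_N^R)^s\,\delta X\rangle$. Letting the time step tend to zero, and then $\tau\to\infty$, gives $2m_{-1}\le\ell\langle g^3\rangle/(2\lambda)$. The $f$-sum rule gives $m_1=1$. Since $m_0^2\le m_1m_{-1}$,

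$$\langle(X_{i\ell}-\ell)^2\rangle\le C(\ell/\lambda)^{1/2}. \tag{7}$$

Confining particle $i$ to $|z_i-i|<1/4$ shows that $\langle T\rangle/N\le\varepsilon_N^R\le C(1+\lambda)$. Hardy's inequality then gives $\langle g^{-2}\rangle\le C(1+\lambda)$, and convexity gives $\langle X_{i\ell}^{-2}\rangle\le C(1+\lambda)/\ell^2$. The last bound applies also to $N-X_{i\ell}=X_{i+\ell,N-\ell}$. Averaging (6) and using the Schwarz inequality, we obtain

$$0\le\varepsilon_N-\varepsilon_N^R\le C(1+\lambda)^2\big(R^{-3/2}+N^{-3/4}\big). \tag{8}$$

It remains to compare rings of $N$ and $kN$ particles, with $k$ odd. Let $\mathcal B(s)$ be the lowest energy of $N-1$ ordered particles in a box of length $s$, with repulsion $\lambda/X$ between labels at most $R$ apart. The allowed region and the potential are jointly convex in the positions and in $s$. Prékopa's theorem, applied to the Trotter formula, therefore makes $\mathcal B$ convex.

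For a lower bound on the ring of $kN$ particles, freeze every $N$th particle. Drop its kinetic energy and all interactions not internal to a box. By convexity the boxes have total energy at least $k\mathcal B(N)$.

For an upper bound, alternate boxes of length $N-1$ with unit cells, each holding one particle in its middle third. Each cell adds at most $C(1+\lambda R^2)$. Thus

$$\mathcal B(N)\le N\Big(\varepsilon_{kN}^R+\lambda\sum_{\ell\le R}\frac1\ell\Big)\le\mathcal B(N-1)+C(1+\lambda R^2).$$

Scaling gives $\mathcal B(N-1)\le[N/(N-1)]^2\mathcal B(N)$, so $|\varepsilon^R_{kN}-\varepsilon^R_N|\le C(1+\lambda)R^2/N$. From now on take $R=\lfloor N^{1/4}\rfloor$. With (8), we get $|\varepsilon_{kN}-\varepsilon_N^R|\le C(1+\lambda)^2N^{-1/3}$ for all odd $k$. Comparing two sizes through their product shows that $\varepsilon_N$ is a Cauchy sequence. This proves (2), and the same bound holds with $\varepsilon_N^R$ in place of $\varepsilon_N$.

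The following lemma converts finite-ring information into expansions. Let $F$ be bounded on $(0,1]$. Suppose that, for all large odd $N$, there is a function $f_N$ holomorphic in $|t|<r_N=c(\ln N)^{-p}$ with

$$|f_N|\le N^{A}\ \text{ in this disc},\qquad |f_N-F|\le CN^{-a}\ \text{ on }(0,r_N), \tag{9}$$

where $a,A,p>0$ are fixed. Then the Taylor coefficients of $f_N$ have limits $F_n$, and

$$\Big|F(t)-\sum_{n<M}F_nt^n\Big|\le C^{M+1}(M!)^p\,t^M\qquad(0<t\le1). \tag{10}$$

To prove this, put $\phi_j=f_{3^{j+1}}-f_{3^j}$. In a disc slit along a radius, the harmonic measure of the slit tends to one at the centre. The two-constants theorem therefore gives $|\phi_j|\le C3^{-aj/2}$ for $|t|\le d_j=\theta j^{-p}$, with $\theta>0$ independent of $j$. By Cauchy's estimate, the Taylor coefficients of the $\phi_j$ are summable in $j$, which defines $F_n$. The same estimate for $f_N-f_{3^j}$, with $3^j\le N<3^{j+1}$, gives convergence along all odd $N$.

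Now fix a small $t$, and let $j_*$ be the first index with $t>d_j/2$. Each of the following is at most $C3^{-aj/2}(2t/d_j)^M$:

- for $j<j_*$, the Taylor remainder of order $M$ of $\phi_j$;
- for $j\ge j_*$, the Taylor polynomial of degree $M-1$ of $\phi_j$;
- for $j=j_*$, the difference $|F(t)-f_{3^j}(t)|$.

The first term of the telescoping sum has a remainder at most $C^{M+1}t^M$. Since $\sum_j3^{-aj/2}j^{pM}\le C^{M+1}(M!)^p$, we obtain (10). For $t$ bounded away from zero, (10) follows from the resulting bounds on $F_n$ after enlarging $C$.

At high density we verify (9) with $p=2$ in the fermionic picture. We use the multiscale method of Ref. [9] and the norm estimates of Ref. [13]. Since the flow lasts only $O(\ln N)$ steps, no Ward identities are needed.

First we regularize. Fix $P\ge1$, on which the constants may now depend. Replace $v$ by $v_\delta=\min(v,1/\delta)$ with $\delta=N^{-P-2}$, so that $\|v_\delta\|_1\le C\ln N$. Let $0\le\chi\le1$ be smooth and even, equal to 1 on $[-1,1]$ and to 0 outside $(-2,2)$. Let $\Lambda=8^J$ be the least power of 8 above $N^{2P+4}$. With $e_k=(k^2-\pi^2)/2$ and the smeared field $a(z)=N^{-1/2}\sum_k\chi(k/\Lambda)e^{ikz}c_k$, define

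$$H(\lambda,\nu)=\sum_ke_kc_k^\dagger c_k+\frac\lambda2\iint v_\delta(z-z')\,a^\dagger(z)a^\dagger(z')a(z')a(z)+\nu\int a^\dagger a . \tag{11}$$

Modes with $|k|>2\Lambda$ decouple and are omitted. Because $N$ is odd, the Fermi points $\pm\pi$ lie midway between allowed momenta.

For $0\le\lambda\le1$ and $|\nu|\le1$, the $N$-particle ground states of (1) and (11) have kinetic energy at most $CN\ln N$. By Hardy's inequality, the truncation of $v$ changes the form by at most $C\delta NT$. Smearing changes the energy by at most $CN^2(\ln N)^{1/2}/(\delta\Lambda)$. Hence the lowest $N$-particle energy of (11) is

$$E_N+N(\nu-\pi^2/2)+O(N^{1-P}). \tag{12}$$

Let $Z$ be the grand partition function of (11) at inverse temperature $\beta\ge N$, and $Z_0$ its value at $\lambda=\nu=0$. Then $Z/Z_0$ is the Gaussian Grassmann average of $e^{-U}$. Here $U$ is the time integral of the last two terms of (11), and the covariance is $\chi^2(k/\Lambda)/(-i\omega+e_k)$, with equal times read as $\tau=0^-$. Grassmann expressions stand for their Wick expansions, whose convergence is shown below.

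Write $x=(\tau,z)$, $\mathbf p=(\omega,k)$, $\mathbf p_\pm=(0,\pm\pi)$, $s_j=8^{-j}$ and $\sigma_j=\min(1,s_j)$. Introduce the cutoffs

$$\chi_j=\chi^2(k/s_j)\quad(j<0),\qquad \chi_j=\sum_\pm\chi\big(2|\mathbf p-\mathbf p_\pm|/s_j\big)\quad(j\ge0).$$

Let $K$ be the least integer with $s_K\le1/N$, so that $\chi_K$ vanishes on the allowed momenta. The covariance is the sum of the slices $\hat G_j=(\chi_j-\chi_{j+1})/(-i\omega+e_k)$ for $-J\le j<K$. Their number is $n_*=J+K\le C\ln N$.

Integration by parts and Poisson summation give

$$|G_j(x)|\le\frac{Cs_j}{(1+s_j|x|)^4}\quad(j\ge0),\qquad |G_j(x)|\le\frac{Cs_j}{(1+s_j|z|+s_j^2|\tau|)^4}\quad(j<0), \tag{13}$$

with distances measured on the torus. For $j=-1$ one first subtracts the explicit term $\chi^2(k/8)/(-i\omega+1)$. The slices $j\le-2$ contain only modes above the Fermi level, so their equal-time values are suppressed by $e^{-\beta e_k}$. Consequently

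$$\sum_j|G_j(0^-,z)|\le C,\qquad \sum_j|x|\,|G_j(x)|\le C. \tag{14}$$

We call $\gamma$ a determinant constant of $G$ if

$$\big|\det[(\mathbf u_a\cdot\mathbf u'_b)\,G(x_a-x'_b)]_{a,b\le n}\big|\le\gamma^{2n}$$

for all $n$, all points and all unit vectors $\mathbf u_a,\mathbf u'_b$. These constants add when covariances are added. Gram's inequality allows $\gamma^2=(\beta N)^{-1}\sum_{\mathbf p}|\hat G|$. For $\hat G=f(k)/(-i\omega+e_k)$, the theorem of Pedra and Salmhofer [14] allows $\gamma^2=CN^{-1}\sum_k|f(k)|$, uniformly in $\beta$. Thus $\gamma_j=C_0s_j^{1/2}$ serves for $G_j$, with a fixed $C_0$. It also serves for any sum of later slices, because $\sum_{n\ge1}8^{-n/2}<1$.

For an even, translation invariant interaction $U$, let $|U_m|$ be the total variation of its kernel of degree $m$, with one point fixed. Put $\|U\|_h=\sum_{m\ge2}h^m|U_m|$. Let $\mu_G*$ denote Gaussian convolution, and define

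$$\mathcal W=-\ln\mu_G*e^{-U},\qquad Q_G(U)=\mathcal W-\mu_G*U .$$

If $\|G\|_1\le\alpha$ and $\alpha\gamma^{-2}\|U\|_{h+3\gamma}\le c$, then [13]

$$\|\mu_G*U\|_h\le\|U\|_{h+\gamma},\qquad \|Q_G(U)\|_h\le C\alpha\gamma^{-2}\|U\|_{h+3\gamma}^2 . \tag{15}$$

The constant terms generated per unit volume obey the same bounds.

We recall the reason. The $n$th cumulant is a sum over trees, of which $(n-2)!/\prod_a(d_a-1)!$ have given degrees $d_a$. Each tree line costs $C\alpha$, and the other contractions form a determinant costing $\gamma$ per field. A vertex with $m$ fields contributes

$$\sum_d d\binom md\gamma^d(h+\gamma)^{m-d}\le(h+3\gamma)^m .$$

The $n$th order is therefore at most $(C\alpha\gamma^{-2})^{n-1}\|U\|^n_{h+3\gamma}$.

We shall need the first moment of the self-energy. The usual norms weighted by distance are unsuitable, since $v$ has a first moment of order $N$. Instead we use the gauge invariance of the bare interaction.

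For $q=(2\pi/\beta,0)$ or $(0,2\pi/N)$, let $\Theta_q$ be the substitution $\psi(x)\to e^{iqx}\psi(x)$, $\bar\psi(x)\to e^{-iqx}\bar\psi(x)$. Put $D_q=(\Theta_q-1)/|q|$. Then $D_q$ annihilates the bare $U$. For a quadratic kernel $\Sigma$, the quantity $|D\Sigma|=\sum_q|D_q\Sigma|$ is comparable to $\int|x|\,|\Sigma(x)|\,dx$. Define

$$\|U\|_{\sigma,h}=\|U\|_h+\sigma\sum_q\|D_qU\|_h .$$

Suppose that $\sigma\|xG\|_\infty\le C\gamma^2$. We claim that

$$\|\mu_G*U\|_{\sigma,h}\le C\|U\|_{\sigma,h+10\gamma},\qquad \|Q_G(U)\|_{\sigma,h}\le C\alpha\gamma^{-2}\|U\|^2_{\sigma,h+10\gamma}. \tag{16}$$

The second bound assumes in addition that $\sigma\|xG\|_1\le C\alpha$ and $\alpha\gamma^{-2}\|U\|_{h+10\gamma}\le c$.

To see this, note that a change of variables gives $\Theta_qQ_G(U)=Q_{G'}(\Theta_qU)$, with $G'=e^{-iqx}G$. The same holds for $\mu_G*U$. Interpolate linearly from $(G,U)$ to $(G',\Theta_qU)$. The intermediate covariances have determinant constant $2\gamma$. The variation of $U$ is bounded by the multilinear estimate just given. The variation $\dot G=G'-G$ contributes $\Delta_{\dot G}\,\mu_G*U$ to the linear part, and

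$$\Delta_{\dot G}Q-\tfrac12(\partial\mathcal W,\dot G\,\partial\mathcal W)$$

to $Q$, where $\Delta_{\dot G}$ contracts one pair of fields with $\dot G$. These two terms are at most $C\gamma^{-2}\|\dot G\|_\infty\|Q\|_{h+\gamma}$ and $C\gamma^{-2}\|\dot G\|_1\|\mathcal W\|^2_{h+\gamma}$. The linear part is bounded in the same way. Since $|\dot G|\le|q||x||G|$, (16) follows from (15).

We now integrate the slices in turn, starting from the bare interaction $U^{(-J)}=U$. Let $\Sigma_j$ be the quadratic kernel of $U^{(j)}$. For $j<0$ set $\tilde U^{(j)}=U^{(j)}$. For $j\ge0$, obtain $\tilde U^{(j)}$ by multiplying $\hat\Sigma_j$ by $\sum_\pm\chi(|\mathbf p-\mathbf p_\pm|/s_j)$. This factor equals one on the support of all remaining slices, so the replacement does not change the remaining integral. With $Q_j=Q_{G_j}(\tilde U^{(j)})$, we may therefore set $U^{(j+1)}=\mu_{G_j}*U^{(j)}+Q_j$. Iteration gives

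$$U^{(j)}=\mu_{G_{-J}+\dots+G_{j-1}}*U+\sum_{i<j}\mu_{G_{i+1}+\dots+G_{j-1}}*Q_i . \tag{17}$$

The constant term of $U^{(K)}$ is $-\ln(Z/Z_0)$.

For $j\ge0$ let $\nu_j=\int\Sigma_j(x)\cos(\pi z)\,dx$, integrated over $|\tau|\le\beta/2$, $|z|\le N/2$. The modified kernel $\tilde\Sigma_j$ is the convolution of $\Sigma_j$ with the periodization (antiperiodic in $\tau$) of $\sum_\pm e^{\pm i\pi z}s_j^2\varphi(s_jx)$, where $\varphi$ is a fixed Schwartz function. In this convolution replace $\varphi(s_j(x-x'))$ by $\varphi(s_jx)$. Since $\Sigma_j$ is even in $z$, the resulting term is proportional to $\nu_j$. The error in $s_j^2\varphi$ has $L^1$ norm at most $Cs_j|x'|$ and first moment at most $C|x'|$. Hence

$$|\tilde\Sigma_j|+s_j|D\tilde\Sigma_j|\le C\big(|\nu_j|+s_j|D\Sigma_j|\big). \tag{18}$$

Write $\|\cdot\|_j=\|\cdot\|_{\sigma_j,40\gamma_j}$. Let $C_1$ be a large constant, let $\kappa$ be a small one chosen after it, and put $\eta=\kappa/(C_1^2n_*)$. Allow complex $\lambda$ and $\nu$ with $|\lambda|\,\|v_\delta\|_1<\kappa\eta$ and $|\nu|<2\eta$. The condition on $\lambda$ holds in a disc of radius $r_N=c/\ln^2N$. We show by induction that

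$$\|\tilde U^{(j)}\|_j\le C_1\eta s_j^2\quad\text{as long as}\quad|\nu_i|<\eta s_i\ \text{ for }0\le i\le j . \tag{19}$$

In the following estimates $C$ does not depend on $C_1$ or $\kappa$.

By (13) we may take $\alpha_i\gamma_i^{-2}=C\sigma_is_i^{-3}$. Suppose (19) holds for $i<j$. Applying (16) twice, and using (14), we find that the $i$th term of the sum in (17) has $\|\cdot\|_{\sigma_i,20\gamma_i}$ norm at most $CC_1^2\eta^2s_i\sigma_i$. Its quadratic kernel, and $D$ of that kernel, are thus at most $CC_1^2\eta^2$. Because $40\gamma_j<20\gamma_i$, its part of degree at least four has $\|\cdot\|_j$ norm at most

$$CC_1^2\eta^2s_i\sigma_i\,(s_j/s_i)^2\le CC_1^2\eta^2s_j^2 .$$

The first term of (17) consists of the bare quartic vertex, the bare $\nu$ term, and the Hartree and Fock terms. By (14), the last two and their first moments are $O(\kappa\eta)$. Summing over at most $n_*$ indices, we get

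$$\|U^{(j)}_{\ge4}\|_j\le C\kappa\eta s_j^2,\qquad |D\Sigma_j|\le C\kappa\eta,\qquad |\Sigma_j-\nu\delta(x)|\le C\kappa\eta . \tag{20}$$

For $j<0$ we have $s_j\ge1$, and (20) gives $\|U^{(j)}\|_j\le C\eta s_j^2$. For $j\ge0$ the same bound for $\tilde U^{(j)}$ follows from (18). Taking $C_1\ge C$ closes the induction.

The kernel $\Sigma_{j+1}-\Sigma_j$ is the quadratic part of $\mu_{G_j}*U^{(j)}_{\ge4}+Q_j$. For small $\kappa$, (20) therefore gives

$$|\nu_0-\nu|\le\eta/10,\qquad|\nu_{j+1}-\nu_j|\le\eta s_j/10 .$$

All these quantities are holomorphic in $(\lambda,\nu)$. By Rouché's theorem, $\nu$ can be expressed holomorphically through $\lambda$ and $\nu_0$ in the disc $|\nu_0|<\eta$. Applied on the circle $|\nu_j|=\eta s_j/2$, the same theorem expresses $\nu_j$ through $\lambda$ and $\nu_{j+1}$ in the disc $|\nu_{j+1}|<\eta s_{j+1}$.

Setting $\nu_K=0$ yields a holomorphic function $\nu_\beta(\lambda)$ along which (19) holds for every $j$. All kernels are real for real parameters. By uniqueness, $\nu_\beta$ is therefore real for real $\lambda$, and $\nu_\beta(0)=0$.

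The constant term of $U^{(K)}$ is then holomorphic for $|\lambda|<r_N$ and bounded by $C\Lambda\beta N$. It equals $-\ln(Z/Z_0)$ near $\lambda=0$, and hence throughout the disc by continuation. Montel's theorem allows us to let $\beta\to\infty$ along a subsequence. We obtain holomorphic functions $\nu(\lambda)$ and $\mathcal E(\lambda)$, bounded by $2\eta$ and $CN\Lambda$. For real $\lambda$, $\mathcal E(\lambda)$ is the lowest eigenvalue of $H(\lambda,\nu(\lambda))$ over all particle numbers.

Near $\lambda=0$ this eigenvalue belongs to the $N$-particle sector, because the Fermi sea is separated from all other states by a gap. So $\det[H(\lambda,\nu(\lambda))-\mathcal E(\lambda)]$, taken in that sector, vanishes near zero and therefore identically. It follows that $\mathcal E(\lambda)$ is the lowest $N$-particle energy for all real $\lambda$ in the disc. By (12), the function

$$f_N(\lambda)=\mathcal E(\lambda)/N-\nu(\lambda)+\pi^2/2-\lambda c_N$$

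differs from $\varepsilon_N$ by $O(N^{-P})$ on $(0,r_N)$. Together with (2), this verifies (9) with $p=2$ and proves (3).

To identify the $a_n$, note that the potential in (1) is at most $CN(T+N)$ as a form, while the free gap is at least $c/N$. Thus $\varepsilon_N$ is holomorphic and polynomially bounded for $|\lambda|<N^{-C_2}$, with a fixed $C_2$. The two-constants theorem bounds the $n$th Taylor coefficient of $f_N-\varepsilon_N$ by a constant times $N^{C_2n-P/2}$. This tends to zero for large $P$, and the $a_n$ do not depend on $P$ because an asymptotic series is unique. So the Rayleigh-Schrödinger coefficients converge to the $a_n$.

The first limits were evaluated for the chord potential in Refs. [5,6]. In our units they are

$$a_0=\frac{\pi^2}6,\qquad a_1=\ln2\pi-\frac32,\qquad a_2=-\frac{\pi^2}{360},$$

and the numerical value of Refs. [6,7] corresponds to $a_3\approx0.00422$.

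In the opposite regime of low density we verify (9) with $p=8$, using $H^R$. Put $t=\lambda^{-1/4}$, $z_j=j+tu_j$, $y_j=u_{j+1}-u_j$ and $w_{i\ell}=u_{i+\ell}-u_i$. Then (5) becomes

$$t^2H^R=-\tfrac12\Delta_u+\tfrac12u\cdot\Omega^2u+\sum_{n\ge1}t^nV_n,\qquad V_n=(-1)^n\sum_i\sum_{\ell\le R}\frac{w_{i\ell}^{n+2}}{\ell^{n+3}}, \tag{21}$$

where $\Omega^2(k)=4\sum_{\ell\le R}(1-\cos k\ell)/\ell^3$. Let $L=\ln N$, $M_*=\lceil3L\rceil$ and $Y=M_*^{3/2}$. We use (21) only in the region $\mathcal D=\{\max_j|y_j|<Y\}$ and for $tY\le1/2$, where the series converges.

Two properties of $e^{-\tau\Omega}$ are needed. First, $\Omega^2$ is a graph Laplacian with positive weights. By subordination, $e^{-\tau\Omega}$ has nonnegative entries and unit row sums. Second, with $\nabla$ the lattice difference,

$$\int_0^\infty\|\nabla e^{-\tau\Omega}\|_{1}\,d\tau\le CL^{5/4}, \tag{22}$$

where $\|\cdot\|_1$ is the $\ell^1$ norm of the convolution kernel.

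To prove (22), observe that $c|k|\le\Omega\le C$ and $|\Omega'|\le CL^{1/2}$ for $|k|\le\pi$. The symbol $(e^{ik}-1)e^{-\tau\Omega}$ therefore has $L^2$ norm at most $C(1+\tau)^{-3/2}$. Its derivative has $L^2$ norm at most $CL^{1/2}(1+\tau)^{-1/2}$. Carlson's inequality bounds the $\ell^1$ norm of the kernel, and of its periodization, by $CL^{1/4}/(1+\tau)$. For $\tau>N^2$ we use instead the bound $C\sqrt N e^{-c\tau/N}$, which follows from the gap of the ring.

We seek a trial state $\Psi=e^{-W}$ with $W=\frac12u\cdot\Omega u+\sum_{n=1}^{M_*}t^nW_n$. Let $\mathcal P_\tau$ be the Ornstein-Uhlenbeck semigroup generated by $\frac12\Delta_u-\Omega u\cdot\partial_u$. Define recursively

$$S_n=V_n-\frac12\sum_{a+b=n}\partial_uW_a\cdot\partial_uW_b,\qquad \mathcal E_n=\mathcal P_\infty S_n,\qquad W_n=\int_0^\infty(\mathcal P_\tau S_n-\mathcal E_n)\,d\tau ,$$

and put $\mathcal E_0=\frac12\sum_k\Omega(k)$. The local energy $\Psi^{-1}t^2H^R\Psi$ then equals $\sum_{n=0}^{M_*}\mathcal E_nt^n$ up to terms of order higher than $M_*$. The $\mathcal E_n$ are the usual anharmonic perturbation coefficients, and they vanish for odd $n$ by parity. Each $S_n$ is a cyclically invariant polynomial in the $y_j$, of degree at most $n+2$.

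For a polynomial in the $y_j$, let $\|\cdot\|$ be the sum of the moduli of its coefficients, each weighted by $Y^{\text{degree}}$. This norm is submultiplicative and bounds the supremum on $\mathcal D$. Clearly $\|V_n\|\le NLY^{n+2}$.

The semigroup acts by $\mathcal P_\tau S(y)=\mathbb E\,S(e^{-\tau\Omega}y+\xi_\tau)$, where $\xi_\tau$ is a centred Gaussian vector with components of bounded variance. On polynomials of degree $d\le M_*+2$ it therefore increases the norm by at most the factor $(1+C\sqrt d/Y)^d\le C$. Cyclic invariance and $d\le Y$ give $\|\partial S_n/\partial y_l\|\le\|S_n\|/N$. Moreover,

$$\partial_{u_j}\mathcal P_\tau S_n=\sum_l(\nabla e^{-\tau\Omega})_{lj}\,\mathcal P_\tau(\partial S_n/\partial y_l).$$

Let $\Xi=CL^{5/4}$, with $C$ large enough that $\Xi$ also bounds (22). The numbers $x_n=\|\partial_{u_j}W_n\|$ satisfy

$$x_n\le\Xi\,\|S_n\|/N\le\Xi\Big(LY^{n+2}+\sum_{a+b=n}x_ax_b\Big).$$

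Put $t_N=1/(8\Xi^2LY^3)$, which is at least $cL^{-8}$. Induction on the partial sums gives

$$\sum_{n\le M_*}x_nt_N^n\le\frac1{2\Xi},\qquad\sum_{n\le M_*}\|S_n\|\,t_N^n\le N . \tag{23}$$

For $0<t\le t_N/e$, the terms of order above $M_*$ in the local energy are consequently at most $Ne^{-M_*}\le N^{-2}$ on $\mathcal D$.

Let $E_{\mathcal D}$ be the lowest Dirichlet eigenvalue of $t^2H^R$ in $\mathcal D$. Writing trial functions as $\Psi$ times a new function, we find

$$\Big|E_{\mathcal D}-\sum_{n=0}^{M_*}\mathcal E_nt^n-\mu\Big|\le N^{-2}.$$

Here $\mu\ge0$ is the rate at which the diffusion with generator $\frac12\Delta_u-\partial_uW\cdot\partial_u$ escapes from $\mathcal D$.

Until it escapes, this diffusion has the form $y(\tau)=e^{-\tau\Omega}y(0)+\xi_\tau+\zeta_\tau$, where $\zeta_\tau$ comes from the anharmonic drift. By (22) and (23), $\|\zeta_\tau\|_\infty\le1/2$. The components of $\xi$ have increments of variance at most $C|\tau-\tau'|$. The Gaussian maximal inequality then gives $\sup_{\tau\le N^2}\|\xi_\tau\|_\infty\le C\sqrt L$ with probability at least $1/2$.

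Start from $\|y\|_\infty\le Y/2$, with $N$ large. The term $e^{-\tau\Omega}y(0)$ never exceeds $Y/2$ in supremum norm, and it is below 1 at $\tau=N^2$. With probability at least $1/2$, the process thus stays in $\mathcal D$ until time $N^2$ and ends again in $\|y\|_\infty\le Y/2$. Iterating gives $\mu\le N^{-2}$.

It remains to remove the restriction to $\mathcal D$. In the true ground state of $H^R$, (7) says that each $y_j$ has mean zero and bounded variance. By log-concavity, $\max_j|y_j|>Y/2$ has probability at most $CNe^{-cY}$. Multiplying the ground state by a cutoff that falls linearly from 1 to 0 as $\max_j|y_j|$ goes from $Y/2$ to $Y$, we get

$$0\le E_{\mathcal D}-t^2N\varepsilon_N^R\le CNe^{-cY}\le N^{-2}.$$

By (23), the polynomial $f_N(t)=t^8N^{-1}\sum_{n=0}^{M_*}\mathcal E_nt^n$ is bounded for $|t|\le t_N/e$. By the last estimates and (2) for $\varepsilon_N^R$, it differs from $F(t)=t^{10}\varepsilon(t^{-4})$ by $O(N^{-1/3})$ on the positive segment. This is (9) with $p=8$. Applying (10) at order $2M+8$ proves (4), with $b_n=\lim_N\mathcal E_{2n}/N$.

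The first two coefficients follow from first-order perturbation theory in $V_2$ and second-order perturbation theory in $V_1$. Let $\Omega$ now include all $\ell$, and define

$$\Delta_\ell=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{1-\cos k\ell}{\Omega(k)},\qquad\Gamma(k)=\sum_{\ell\ge1}\frac{\sin k\ell}{\ell^4}.$$

With $k_3=-k_1-k_2$ and $\Omega_a=\Omega(k_a)$,

$$b_0=\int_{-\pi}^{\pi}\frac{dk}{4\pi}\,\Omega(k),\qquad b_1=3\sum_{\ell\ge1}\frac{\Delta_\ell^2}{\ell^5}-3\iint_{-\pi}^{\pi}\frac{dk_1dk_2}{(2\pi)^2}\,\frac{[\Gamma(k_1)+\Gamma(k_2)+\Gamma(k_3)]^2}{\Omega_1\Omega_2\Omega_3(\Omega_1+\Omega_2+\Omega_3)} .$$

The finite sums converge to these expressions by dominated convergence. Indeed, uniformly in $R$ we have $\Delta_\ell\le C\ell$, and Hölder's inequality bounds the cubic vertex by $C\prod_a|k_a|\ln^{1/3}(2\pi/|k_a|)$, with the $k_a$ reduced to $[-\pi,\pi]$. The coefficient $b_0$ is the zero-point term of Refs. [5,8]. The coefficient $b_1$ gives the term $b_1/(4r_s^2)$ hartree, which Ref. [5] leaves as a remainder.

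In summary, the ideal Fermi gas and Wigner crystal energies with which Ref. [2] compared its simulations are the leading terms of two complete asymptotic expansions of the exact energy. Both expansions are free of logarithms of the density, and both commute with the thermodynamic limit at every order.

We do not claim that the series converge. At high density the ring diagrams contain $\int_0^1k\ln^n(1/k)\,dk=n!/2^{n+1}$, which suggests divergence, but we have not proved it. The exponents in (2)–(4) are not claimed to be optimal. At intermediate densities we prove only (2), and the trapped system is not treated here.

---

[1] H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).

[2] G. E. Astrakharchik and M. D. Girardeau, Phys. Rev. B **83**, 153303 (2011).

[3] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[4] R. M. Lee and N. D. Drummond, Phys. Rev. B **83**, 245114 (2011); V. Ashokan, N. D. Drummond and K. N. Pathak, Phys. Rev. B **98**, 125139 (2018); M. Boninsegni, arXiv:2605.26420.

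[5] P.-F. Loos and P. M. W. Gill, *Correlation energy of the one-dimensional Coulomb gas*, arXiv:1207.0908.

[6] P.-F. Loos and P. M. W. Gill, *Uniform electron gases. I. Electrons on a ring*, arXiv:1302.6661.

[7] P.-F. Loos, *High-density correlation energy expansion of the one-dimensional uniform electron gas*, arXiv:1207.6849.

[8] M. M. Fogler, Phys. Rev. Lett. **94**, 056405 (2005).

[9] G. Benfatto, G. Gallavotti, A. Procacci and B. Scoppola, Commun. Math. Phys. **160**, 93 (1994); G. Benfatto, P. Falco and V. Mastropietro, arXiv:1303.3684.

[10] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz and T. Spencer, Commun. Math. Phys. **78**, 281 (1980).

[11] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973); H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[12] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).

[13] A. Abdesselam and V. Rivasseau, Lett. Math. Phys. **44**, 77 (1998); M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).

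[14] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).
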